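\documentclass[11pt]{article}
\usepackage[top=28mm, bottom=28mm, left=32mm, right=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Existence and non-existence of pseudofinite $H$-structures in $SU$-rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which ultraproducts $M$ of finite structures with a theory of $SU$-rank one can be expanded to an $H$-structure by an internal predicate. In particular, this is possible whenever every infinite definable set is larger than every power of $\log|M|$. Zou had proved existence for one-dimensional asymptotic classes. No fixed power of $\log|M|$ suffices, even up to elementary equivalence: there are pseudofinite theories of $SU$-rank one whose $H$-structures are not pseudofinite.

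We also settle the existence problem for geometric groups and fields, and answer a question of Berenstein, Garc\'ia and Zou on multidimensional asymptotic classes.
\end{abstract}

\section{Introduction}

An $H$-structure, in the sense of Berenstein and Vassiliev \cite{BV}, is a model of a geometric theory with a distinguished independent subset which is dense and co-dense. Here a complete theory is \emph{geometric} if it eliminates $\exists^\infty$ and $\acl$ has the exchange property. Supersimple theories of $SU$-rank one are geometric, and in them forking independence is algebraic independence. This paper asks when pseudofiniteness passes from the base theory to its $H$-structures. All languages are countable, and logarithms are to base $2$.

\begin{definition}
Let $M$ be a model of a geometric $\LL$-theory $T$ and let $H\subseteq M$ be $\acl$-independent. The pair $(M,H)$ is an \emph{$H$-structure}, or an \emph{$H$-expansion of $M$}, if every non-algebraic $1$-type over a finite dimensional set $A\subseteq M$ has a realisation in $H$ (density) and a realisation outside $\acl(A\cup H)$ (extension).

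If $(M,H)=\prod_{i\in I}(M_i,H_i)/\mathcal U$ with all $M_i$ finite, then, following \cite{Zou}, we call it an \emph{exact pseudofinite $H$-expansion} of $M=\prod_{i\in I}M_i/\mathcal U$.
\end{definition}

The $H$-expansions of models of $T$ share a complete theory $T_H$ in the language $\LL_H=\LL\cup\{H\}$, see \cite{BV}. An exact expansion therefore shows that $T_H$ is pseudofinite.

A class of finite structures is a \emph{one-dimensional asymptotic class} \cite{MS} if, for each formula $\varphi(x,\bar y)$, every set $\varphi(M,\bar b)$ either has bounded size or has size $\mu|M|+O(|M|^{1/2})$ for one of finitely many $\mu>0$, and each value of $\mu$ is recognised by a parameter-free formula in $\bar b$. Our starting point is the following theorem of Zou.

\begin{fact}[\cite{Zou}]\label{fact-zou}
Every infinite ultraproduct of members of a one-dimensional asymptotic class has an exact pseudofinite $H$-expansion.
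\end{fact}

The proof is a greedy covering argument, which uses that each infinite definable set fills a positive proportion of the structure. Berenstein, Garc\'ia and Zou \cite{BGZ} later equipped these expansions with a dimension and a measure, but we know of no general existence theorem under weaker hypotheses. One might hope that $T_H$ is pseudofinite for every pseudofinite geometric $T$, or at least for every such $T$ of $SU$-rank one. We show that both statements are false, and we find the precise obstruction to exact expansions in $SU$-rank one.

Section \ref{sec-geom} concerns arbitrary geometric theories. We show that the trivial part of the pregeometry never obstructs an exact expansion. We also show that a geometric group has an exact expansion if and only if all its infinite definable subsets have coarse dimension one, and that a geometric field always has one (Theorem \ref{thm-groups}).

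Section \ref{sec-rank1} contains the main result, Theorem \ref{thm-main}. An ultraproduct $M$ of finite structures whose theory has $SU$-rank one has an exact pseudofinite $H$-expansion \emph{if and only if}
\[
\bigl|\{\varphi(M,\bar b)\cap Y:\bar b\in M^{|\bar y|}\}\bigr|\leq 2^{|Y|^{\eps}}
\]
for every formula $\varphi(x,\bar y)$, every real $\eps>0$ and every infinite definable $Y\subseteq M$ without trivial elements. This holds, for example, if every infinite definable set has size at least $(\log|M|)^k$ for every $k$.

Section \ref{sec-counter} shows that the last bound is optimal. For each fixed $k$ we build an ultraproduct of $SU$-rank one whose infinite definable sets have size at least $(\log|M|)^k$, and for which $T_H$ is not pseudofinite at all (Theorem \ref{thm-counter}).

In Section \ref{sec-mac} we return to the setting of Fact \ref{fact-zou}, and choose the finite expansions so that they form a multidimensional asymptotic class. This answers \cite[Question 6.1]{BGZ}, a version of which was raised in \cite{Zou}.

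\section{$H$-expansions of geometric ultraproducts}\label{sec-geom}

In this section and the next, $M$ is an infinite ultraproduct of finite $\LL$-structures and $T=Th(M)$ is geometric. Definable means $\LL$-definable with parameters, and $\dim$ is the $\acl$-dimension, which is definable in families.

An \emph{internal} set is an ultraproduct of finite sets. It has a nonstandard cardinality $|X|$, and finite counting arguments apply to it by \L o\'s's theorem. The words finite and bounded, and constants such as $\eps$ and $k$, refer to standard numbers. By \emph{saturation} we mean that countably many internal sets with the finite intersection property have a common element. This applies also to internal families of subsets of $M$. It implies that infinite definable sets are uncountable.

A formula $\xi(x,\bar z)$ is \emph{algebraic} if it has boundedly many solutions $x$ for each $\bar z$. A \emph{correspondence} is a definable subset of $M^2$ on which both projections $\pi_0,\pi_1$ are finite-to-one; their fibres are then bounded.

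\begin{definition}
Let $Y\subseteq M$ be definable. A set is \emph{dense in $Y$} if it meets every infinite definable subset of $Y$, and \emph{dense} if it is dense in $M$. We call $Y$ \emph{good} if it has two disjoint internal subsets which are dense in $Y$ and whose union is independent. We write $\tr_\varphi(Y)$ for the nonstandard number of sets of the form $\varphi(M,\bar b)\cap Y$.
\end{definition}

A dense set meets each infinite definable set in infinitely many points. A set is independent exactly when no algebraic formula holds of distinct elements of it. Thus independence and density are both countable conjunctions of internal conditions. By saturation we may treat finitely many of these conditions at a time, and finitely many definable families can be coded in one.

\begin{lemma}\label{lem-pair}
If $M$ is good, then it has an exact pseudofinite $H$-expansion.
\end{lemma}
\begin{proof}
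Let $H_0,H_1$ witness goodness, and let $q$ be a non-algebraic $1$-type over a finite dimensional set $A$. As $A$ is countable, saturation gives infinitely many realisations of $q$ in each $H_j$. Since $H_1$ is independent over $H_0$, at most $\dim A$ of its elements lie in $\acl(A\cup H_0)$. Hence $(M,H_0)$ is an $H$-structure.
\end{proof}

\begin{lemma}\label{lem-random}
Let $Y\subseteq M$ be infinite and definable. Suppose that for every $\eps>0$ we have $|X|\geq|Y|^{1-\eps}$ for all infinite definable $X\subseteq Y$, and $\log\tr_\varphi(Y)\leq|Y|^\eps$ for all $\varphi$. Then $Y$ is good.
\end{lemma}
\begin{proof}
Fix $\varphi$ and finitely many algebraic formulas $\xi(x,\bar z)$, including $x=z$, with $|\bar z|\leq k$. Put $\eps=1/(4k+4)$ and $h=\lceil|Y|^{3\eps}\rceil$. Choose $2h$ points of $Y$ independently and uniformly; let $H_0$ consist of the first $h$ and $H_1$ of the rest.

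The probability that some $\xi$ holds of points with distinct indices is $O(h^{k+1}/|Y|)=O(|Y|^{-1/4})$. The probability that $H_0$ or $H_1$ misses an infinite set $\varphi(M,\bar b)\cap Y$ is at most
\[
2\tr_\varphi(Y)\exp(-h|Y|^{-\eps})\leq 2\exp(|Y|^\eps-|Y|^{2\eps}).
\]
Both are infinitesimal, so some choice avoids both events. Now apply saturation.
\end{proof}

This already decides the problem for groups and fields. Let $\delta(X)$ be the coarse dimension of $X$, that is, the standard part of $\log|X|/\log|M|$. The maps $x+ty$ below are used in \cite{JY} to show that an infinite definable subset $X$ of a geometric field $M$ satisfies $|M|\leq|X|^4$.

\begin{theorem}\label{thm-groups}
Let $M$ be an infinite ultraproduct of finite structures with geometric theory.
\begin{enumerate}
\item If $M$ is an expansion of a group, then it has an exact pseudofinite $H$-expansion if and only if $\delta(X)=1$ for every infinite definable $X\subseteq M$.
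\item If $M$ is an expansion of a field, then it has an exact pseudofinite $H$-expansion.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Since $\tr_\varphi(M)\leq|M|^{|\bar y|}$, the condition is sufficient by Lemmas \ref{lem-pair} and \ref{lem-random}. Conversely, let $(M,H)$ be exact. By independence, a product of $k$ distinct elements of $H$ determines the set of its factors. So $\binom{|H|}{k}\leq|M|$ for all $k$, and $\delta(H)=0$. If $X$ is infinite and definable, then $H$ meets every translate $gX$. Thus $M=HX^{-1}$ and $\delta(X)=1$.

(2) Let $\alpha$ be the infimum of $\delta(X)$ over infinite definable $X\subseteq M$. Fix such an $X$ and a real $\gamma<\alpha$. For $t\neq0$, the fibres of the map $(x,y)\mapsto x+ty$ on $X^2$ inject definably into $M$. As $\dim X^2=2$, the definable set of values with infinite fibre is infinite. Hence at least $|M|^{3\gamma}/2$ ordered pairs of distinct points of $X^2$ have the same image. Such a pair determines $t$, so
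\[
(|M|-1)|M|^{3\gamma}/2\leq|X|^4.
\]
It follows that $1+3\alpha\leq4\alpha$. Therefore $\alpha=1$, and (1) applies.
\end{proof}

We turn to the trivial part of the pregeometry, where we shall need no information about sizes.

\begin{definition}
A \emph{circuit} is a minimal dependent subset of $M$. An element $a\notin\acl(\emptyset)$ is \emph{trivial} if it lies on no circuit of size at least $3$. Equivalently, $a\in\acl(B)$ always implies $a\in\acl(b)$ for some $b\in B$. Adapting a term from \cite{BGZ}, we call a subset of $M$ \emph{nowhere trivial} if it contains no trivial element.
\end{definition}

An $(n+1)$-tuple enumerates a circuit exactly when it has dimension $n$ and each entry is algebraic over the others. Call a parameter-free formula $\theta(x,z_1,\dots,z_n)$ a \emph{circuit formula} if $n\geq2$ and it is algebraic in each of its variables. Put
\[
N_\theta=\{a\in M:\dim\theta(a,M^n)=n-1\}.
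\]
If $a\notin\acl(\emptyset)$, $\theta(a,\bar b)$ holds and $\dim(\bar b/a)=n-1$, then $a\bar b$ is a circuit. Conversely, every element of a circuit of size at least $3$ lies in some $N_\theta$. So the complement of the set of trivial elements is $\acl(\emptyset)\cup\bigcup_\theta N_\theta$, a countable union of $\emptyset$-definable sets.

The next proof uses Lov\'asz's observation that a hypergraph is $2$-colourable if no two edges meet in exactly one point \cite[Problem 13.33]{Lov}. We apply it by ordering the vertices, as in \cite{Plu}.

\begin{lemma}\label{lem-thin}
Let $G\subseteq M$ be internal and dense, and let $E$ be a $\emptyset$-definable correspondence. Let $\Gamma\subseteq E\cap G^2$ be an internal set of pairwise disjoint pairs, each consisting of two distinct trivial elements. Then some dense internal $G'\subseteq G$ contains at most one element of each pair in $\Gamma$.
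\end{lemma}
\begin{proof}
By saturation there is an infinite number $\nu$ with $|G\cap X|\geq\nu^2$ for all infinite definable $X\subseteq M$. Call an internal set \emph{light} if its size is $O(\nu)$. Call an infinite definable $V\subseteq E$ \emph{thick} if there is no infinite definable $V'\subseteq V$ with $\Gamma\cap V'$ light. Call an infinite definable $X\subseteq M$ \emph{exposed} if $G\cap X\subseteq\pi_0\Gamma\cup\pi_1\Gamma$.

\begin{claim}
If $X$ is exposed, then $\pi_jV\subseteq X$ for some thick $V$ and some $j\in\{0,1\}$.
\end{claim}
\begin{proof}
Consider triples of definable sets $(X',V_0,V_1)$, with $X'\subseteq X$ infinite and $V_j\subseteq E\cap\pi_j^{-1}X'$, such that
\[
(G\cap X')\setminus\bigl(\pi_0(\Gamma\cap V_0)\cup\pi_1(\Gamma\cap V_1)\bigr)\text{ is light.}
\]
One such triple is $(X,E\cap\pi_0^{-1}X,E\cap\pi_1^{-1}X)$. Choose one which minimises the finite number
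$\max_{x\in X'}\bigl(|V_0\cap\pi_0^{-1}x|+|V_1\cap\pi_1^{-1}x|\bigr)$.
As $G\cap X'$ is not light, some $V_j$ is infinite. If it is not thick, take an infinite definable $V'\subseteq V_j$ with $\Gamma\cap V'$ light. Replace $X'$ by $\pi_jV'$, remove $V'$ from $V_j$, and restrict $V_0$ and $V_1$ to the new $X'$. This gives a triple with a smaller maximum, a contradiction.
\end{proof}

By saturation it is enough to fix $\varphi$ and find a $G'$ which meets every infinite $\varphi(M,\bar b)$. Let $\mathcal V_1\subseteq\mathcal V_2\subseteq\cdots$ be $\emptyset$-definable families which exhaust the definable subsets of $E$. Call an infinite $V\in\mathcal V_n$ \emph{$n$-thick} if $|\Gamma\cap V\cap V'|\geq\nu$ for every $V'\in\mathcal V_n$ with $V\cap V'$ infinite. This condition is internal, and each thick set is $n$-thick for some $n$. By the claim and saturation there is $n_0$ such that every exposed $\varphi(M,\bar b)$ contains a projection of a set which is $n$-thick for some $n\leq n_0$.

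Write the members of $\mathcal V_{n_0}$ as $V_c$, with $c$ a tuple of parameters. Let $C$ be the internal set of those $c$ for which $V_c$ is $n$-thick for some $n\leq n_0$, and let $c,c'\in C$. If $V_c\cap V_{c'}$ is infinite, then $|\Gamma\cap V_c\cap V_{c'}|\geq\nu$, by using whichever of the two sets has the larger $n$. If it is finite and contains $e\in\Gamma$, then $\pi_0e\in\acl(cc')$, and triviality gives $\pi_0e\in\acl(c)\cup\acl(c')$. By saturation there is a single algebraic formula $\xi$ such that $\xi(\pi_0e,c)\vee\xi(\pi_0e,c')$ holds for all such $e,c,c'$. Hence the sets
\[
S_c=\{e\in\Gamma\cap V_c:\neg\xi(\pi_0e,c)\}\qquad(c\in C)
\]
are infinite, and any two of them are disjoint or have infinite intersection.

Fix an internal linear order on $\Gamma$. Put $\Gamma_0=\{\min S_c:c\in C\}$ and $\Gamma_1=\Gamma\setminus\Gamma_0$. Then $\max S_c\in\Gamma_1$, because $\max S_c=\min S_{c'}$ would give $|S_c\cap S_{c'}|=1$. So each $V_c$ with $c\in C$ meets both $\Gamma_0$ and $\Gamma_1$. Let
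\[
G'=G\setminus(\pi_1\Gamma_0\cup\pi_0\Gamma_1).
\]
The pairs are disjoint, so $\pi_j\Gamma_j\subseteq G'$ for $j=0,1$. Thus $G'$ meets every exposed $\varphi(M,\bar b)$. It meets the other infinite ones by the definition of exposed.
\end{proof}

\begin{theorem}\label{thm-glue}
If every nowhere trivial definable subset of $M$ is good, then $M$ has an exact pseudofinite $H$-expansion. In particular, this holds whenever the pregeometry of $M$ is trivial.
\end{theorem}
\begin{proof}
We show that $M$ is good. Regard $M\times\{0,1\}$ as the structure consisting of two copies of $M$ and the natural bijection between them. It is again a geometric ultraproduct of finite structures, in which $(a,0)$ and $(a,1)$ are interalgebraic and are trivial exactly when $a$ is. Moreover, $Y\subseteq M$ is good exactly when $Y\times\{0,1\}$ has an internal independent subset which is dense in it. After renaming this structure $M$, it therefore suffices to prove the following: if every nowhere trivial definable set has an internal independent subset dense in it, then so does $M$.

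Write the complement of the trivial elements as the union of definable sets $Y_0\subseteq Y_1\subseteq\cdots$. If $H_n\subseteq Y_n$ is internal, independent and dense in $Y_n$, then $H_n\cup(M\setminus Y_n)$ is dense. By saturation there is a dense internal $G$ such that every $G\cap Y_n$ is independent. Each circuit in $G$ then contains a trivial element, so it is a pair of interalgebraic trivial elements.

Enumerate the $\emptyset$-definable correspondences as $E_1,E_2,\dots$. The pairs of distinct elements in $E_n\cap G^2$ form a graph of bounded degree on trivial elements, which is a finite union of internal matchings. Applying Lemma \ref{lem-thin} to these matchings in turn, we obtain dense internal sets $G\supseteq G_1\supseteq G_2\supseteq\cdots$ such that $E_n$ relates no two distinct elements of $G_n$. By saturation some dense internal subset of $G$ has this property for all $n$. It contains no circuit.
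\end{proof}

\section{$H$-expansions in $SU$-rank one}\label{sec-rank1}

From now until Example \ref{ex-rank2}, $T$ has $SU$-rank one. We cut the non-trivial part of $M$ into definable blocks, and show that within a block the first hypothesis of Lemma \ref{lem-random} is automatic. The rank is used only through the following standard consequence of non-dividing.

\begin{lemma}\label{lem-helly}
Let $(V_b)$ be a definable family of $d$-dimensional subsets of $M^d$. For each $q$ there is $p$ such that, among any $p$ members of the family (repetitions allowed), some $q$ have an intersection of dimension $d$.
\end{lemma}
\begin{proof}
Include all parameters in $b$. If the lemma fails, Ramsey's theorem and compactness give an indiscernible sequence $(b_i)$ with $\dim V_{b_i}=d$ and $\dim\bigcap_{i<q}V_{b_i}<d$. Let $r$ exceed the total length of $b_0\dots b_{q-1}$, and take $a_1,\dots,a_r\in V_{b_0}$ with $\dim(a_1\dots a_r/b_0)=rd$. Their type over $b_0$ does not divide over $\emptyset$, so we may choose them in $\bigcap_iV_{b_i}$. Then $\dim(a_1\dots a_r/b_0\dots b_{q-1})>r(d-1)$. Hence some $a_j$ has dimension $d$ over $b_0\dots b_{q-1}$, a contradiction.
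\end{proof}

In any pregeometry, being equal or lying on a common circuit is an equivalence relation on the complement of $\acl(\emptyset)$, see \cite[Section 4.1]{Ox}. A class which contains a trivial element consists of trivial elements. We call the other classes \emph{components}. A \emph{block} of a component $K$ is an infinite definable subset of $K\cup\acl(\emptyset)$.

\begin{lemma}\label{lem-blocks}
Every infinite nowhere trivial definable set is a finite disjoint union of definable sets $Y_j\subseteq K_j\cup\acl(\emptyset)$, where the $K_j$ are distinct components. Consequently, each component $K$ is covered by countably many definable subsets of $K\cup\acl(\emptyset)$.
\end{lemma}
\begin{proof}
By saturation, the given set lies in the union of finitely many $N_\theta$ and a finite subset of $\acl(\emptyset)$. So it suffices to cover $N_\theta\setminus\acl(\emptyset)$ by finitely many definable sets, each contained in some $K\cup\acl(\emptyset)$. Indeed, what is then left over is a definable subset of $\acl(\emptyset)$, and we can merge the sets which belong to the same component and make them disjoint.

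For $a\in N_\theta$, the set $U_a=\{b:\dim\theta(a,b,M^{n-1})=n-2\}$ is infinite. If $a\notin\acl(\emptyset)$, each element of $U_a\setminus\acl(a)$ lies on a circuit with $a$. Hence $a,a'\in N_\theta\setminus\acl(\emptyset)$ are in the same component whenever $U_a\cap U_{a'}$ is infinite. By Lemma \ref{lem-helly} there is a finite maximal list $a_1,\dots,a_r$ in $N_\theta\setminus\acl(\emptyset)$ such that the $U_{a_j}$ have pairwise finite intersections. The sets $\{a\in N_\theta:U_a\cap U_{a_j}\text{ is infinite}\}$ form the required cover.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $K$ be a component and let $W\subseteq M$ be definable with $W\cap K$ uncountable. Let $(X_b)$ be a definable family of subsets of $M$, and let $B$ be a countable intersection of definable sets such that $X_b\cap K$ is uncountable for all $b\in B$. Then there is one correspondence $E\subseteq M\times W$ such that $E\cap(X_b\times W)$ is infinite for all $b\in B$.
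\end{lemma}
\begin{proof}
Fix $b\in B$, and a finite set $A$ over which $X_b$ and $W$ are defined. Take $a\in(X_b\cap K)\setminus\acl(A)$ and $w\in(W\cap K)\setminus\acl(Aa)$. They lie on a circuit $aw\bar c$, and we may choose $\bar c$ independent from $A$ over $aw$. Then $aw\bar c$ is independent from $A$. So $a$ and $w$ are interalgebraic, but not algebraic, over $A\bar c$. Thus $X_b\times W$ contains an infinite correspondence.

By saturation there is a definable family $(E_c)$ of infinite correspondences in $M\times W$ such that each $X_b$ with $b\in B$ contains some $\pi_0E_c$. By Lemma \ref{lem-helly} there is a finite maximal list $c_1,\dots,c_r$ for which the sets $\pi_0E_{c_j}$ have pairwise finite intersections. Put $E=\bigcup_jE_{c_j}$. By maximality, $\pi_0E$ meets each $\pi_0E_c$ in an infinite set.
\end{proof}

\begin{lemma}\label{lem-size}
Let $Y$ be a block and let $W\subseteq Y$ be infinite and definable. Then $|W|\geq|Y|^{1-\eps}$ for every $\eps>0$.
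\end{lemma}
\begin{proof}
Let $K$ be the component of $Y$, so that $W\cap K$ is uncountable. Finitely many sets $N_\theta$ cover all but finitely many points of $Y$. Choose $\theta$ so that $Y'=Y\cap N_\theta$ satisfies $|Y|=O(|Y'|)$. Write it as $\theta(x,\bar z,w)$, with $d=|\bar z|\geq1$. Fix $q$, and for $\bar a\in(Y')^q$ put
\[
V_{\bar a}=\Bigl\{(\bar z,w_1,\dots,w_q)\in M^{d+q}:\bigwedge_{i\leq q}\theta(a_i,\bar z,w_i)\Bigr\}.
\]
This set projects finite-to-one onto the intersection of the $d$-dimensional sets $\{\bar z:\exists w\,\theta(a_i,\bar z,w)\}$. Let $D=\{\bar a\in(Y')^q:\dim V_{\bar a}=d\}$. By Lemma \ref{lem-helly} there is $p$ such that every $p$-tuple from $Y'$ has a subtuple in $D$. Therefore
\begin{equation}\label{eq-D}
|D|\geq|Y'|^q\Big/\binom pq .
\end{equation}

Let $B$ be the set of tuples in $D$ with no entry in $\acl(\emptyset)$. We construct definable sets $Z_1,\dots,Z_{d+q}\subseteq M$, each of size $O(|W|)$, such that $V_{\bar a}\cap\prod_jZ_j$ has dimension $d$ for all $\bar a\in B$. Suppose $Z_1,\dots,Z_{j-1}$ have been chosen. Let $V'_{\bar a}$ be the part of $V_{\bar a}$ whose first $j-1$ coordinates lie in these sets, and assume that it has dimension $d$ for $\bar a\in B$. Let $X_{\bar a}$ be the set of values of the $j$-th coordinate whose fibre in $V'_{\bar a}$ has dimension at least $d-1$.

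Let $\bar a\in B$, and let $A$ be any countable set containing $\bar a$ and the parameters used so far. Take $(\bar z,\bar w)\in V'_{\bar a}$ of dimension $d$ over $A$. Each $a_i\bar zw_i$ is a circuit, and any $d$ entries of $\bar zw_i$ are independent over $A$. So every coordinate of this point lies in $K\setminus\acl(A)$, and the $j$-th lies in $X_{\bar a}$. As $A$ was arbitrary, $X_{\bar a}\cap K$ is uncountable. Take $E$ from Lemma \ref{lem-transfer} and put $Z_j=\pi_0E$. Then $|Z_j|=O(|W|)$. Also $X_{\bar a}\cap Z_j$ is infinite for all $\bar a\in B$, so restricting the $j$-th coordinate to $Z_j$ preserves dimension $d$.

By saturation, $V_{\bar a}$ meets $\prod_jZ_j$ for every $\bar a\in D$ whose entries avoid a certain finite subset of $\acl(\emptyset)$. Each point of $M^{d+q}$ lies in $V_{\bar a}$ for boundedly many $\bar a$. Hence
\[
|D|\leq O(|W|^{d+q})+O(|Y'|^{q-1}).
\]
With \eqref{eq-D} this gives $|Y|^q=O(|W|^{d+q})$. Since $d$ does not depend on $q$, the lemma follows.
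\end{proof}

The next lemma gives the converse direction of the main theorem. Long circuits are also what produces infinite rank in \cite{BV}.

\begin{lemma}\label{lem-sparse}
Let $H$ be internal and independent, let $Y$ be a block of $K$, and let $\eps>0$. Then $|H\cap W|\leq|Y|^\eps$ for some block $W$ of $K$.
\end{lemma}
\begin{proof}
Let $A$ be a countable set over which $Y$ and a countable cover of $K$ as in Lemma \ref{lem-blocks} are defined. Take $a\in Y\setminus\acl(A)$. It lies on arbitrarily long circuits. Indeed, given a circuit $ab_1\dots b_n$ with $n\geq2$, choose a circuit $b_nc_1\dots c_l$ with $l\geq2$ independent from it over $b_n$. Then $ab_1\dots b_{n-1}c_1\dots c_l$ has length $n+l$ and dimension $n+l-1$, and each entry is algebraic over the others.

Choose a circuit $ab_1\dots b_k$ with $k>\max(1,1/\eps)$, independent from $A$ over $a$, and a circuit formula $\theta$ which it satisfies. Then $\bar b$ is independent over $A$, and its entries lie in an $A$-definable set $Y'\subseteq K\cup\acl(\emptyset)$. Let $V_k$ be the set of $\bar z\in(Y')^k$ with distinct entries such that $\theta(x,\bar z)$ holds for some $x\in Y$.

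Suppose $\bar h,\bar h'\in V_k\cap H^k$ have the same witness $x$. Each $h_j$ is then algebraic over $\bar h'$ and the other entries of $\bar h$. By independence, $\bar h$ is a permutation of $\bar h'$. So $|V_k\cap H^k|\leq k!\,|Y|$.

For $j=k-1,\dots,0$ let $V_j$ be the set of $\bar z\in M^j$ for which the fibre $\{u:(\bar z,u)\in V_{j+1}\}$ is infinite. Then $(b_1,\dots,b_j)\in V_j$; in particular $V_0$ is non-empty. These infinite fibres form an internal family of blocks of $K$. Let $W$ be one for which $|H\cap W|$ is least. Choosing coordinates one at a time gives
\[
|H\cap W|^k\leq|V_k\cap H^k|\leq k!\,|Y|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-main}
Let $M$ be an infinite ultraproduct of finite structures in a countable language, with $Th(M)$ supersimple of $SU$-rank one. The following are equivalent.
\begin{enumerate}
\item $M$ has an exact pseudofinite $H$-expansion.
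\item $M$ has an internal subset which is dense and independent.
\item $\log\tr_\varphi(Y)\leq|Y|^\eps$ for every infinite nowhere trivial definable $Y\subseteq M$, every formula $\varphi(x,\bar y)$ and every real $\eps>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2).

Assume (2), witnessed by $H$. For a finite partition $Y=\bigcup_jY_j$ we have $\tr_\varphi(Y)\leq\prod_j\tr_\varphi(Y_j)$. So by Lemma \ref{lem-blocks} it suffices to prove (3) when $Y$ is a block. Lemma \ref{lem-sparse} gives a block $W$ of the same component with $|H\cap W|\leq|Y|^{\eps/2}$. Apply Lemma \ref{lem-transfer} to $W$ and the family of all infinite sets of the form
\[
X=Y\cap\bigl(\varphi(M,\bar b)\mathbin{\triangle}\varphi(M,\bar b')\bigr),
\]
and let $E$ be the resulting correspondence. Put $S=Y\cap\pi_0(E\cap(M\times H))$. Then $|S|=O(|Y|^{\eps/2})$. For each $X$ as above, $\pi_1(E\cap(X\times W))$ is infinite and so meets $H$. Thus $X$ meets $S$.

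It follows that two sets $\varphi(M,\bar b)\cap Y$ which agree on $S$ differ in finitely many points. By elimination of $\exists^\infty$ they differ in at most $C$ points, for a constant $C$. Hence $\tr_\varphi(Y)\leq2^{|S|}(|Y|+1)^C$, which gives (3).

Assume (3). By Lemmas \ref{lem-size} and \ref{lem-random}, every block is good. A union of independent subsets of distinct components is independent, since each circuit which meets a component lies inside it. By Lemma \ref{lem-blocks}, every nowhere trivial definable set is therefore good. Theorem \ref{thm-glue} gives (1).
\end{proof}

\begin{corollary}\label{cor-main}
Let $M$ be as in Theorem \ref{thm-main}. Then $M$ has an exact pseudofinite $H$-expansion in each of the following cases.
\begin{enumerate}
\item $|Y|\geq(\log|M|)^k$ for every infinite definable $Y\subseteq M$ and every $k$.
\item $M\setminus\acl(\emptyset)$ is a single component.
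\item $Th(M)$ is stable.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), use $\log\tr_\varphi(Y)\leq|\bar y|\log|M|$. In case (2), $M$ is a block, so (1) holds by Lemma \ref{lem-size}. In case (3), $\tr_\varphi(Y)$ is bounded by a polynomial in $|Y|$, by the Sauer--Shelah lemma.
\end{proof}

Fact \ref{fact-zou} is contained in case (1), as there $|Y|\geq\mu|M|$ for some real $\mu>0$. We do not have a criterion for all geometric theories. The one above already fails in rank two.

\begin{example}\label{ex-rank2}
Let $M$ be an infinite ultraproduct of the groups $\FF_2^{2n}$, with a predicate for an $n$-dimensional subspace. Its theory is $\omega$-stable of rank two, and is geometric because $\acl$ is the linear span. Condition (3) of Theorem \ref{thm-main} holds by stability. However, the subspace has coarse dimension $1/2$, so there is no exact expansion by Theorem \ref{thm-groups}.
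\end{example}

\section{$H$-structures which are not pseudofinite}\label{sec-counter}

In this section we build a theory of $SU$-rank one for which no choice of finite approximations yields an $H$-structure. It has a field $F$ and a set $P$ which indexes distinct subsets of $F$, and one of its sentences forces $\log|P|$ to be at least a fixed power of $|F|$ in every large finite model. To arrange this, we put on $P$ a structure of bounded degree whose size is doubly exponential in the order of a certain permutation. A random relation then ties that permutation to the Frobenius of $F$. First-order control of sizes in bounded degree is familiar from the theory of spectra \cite{DaKo}. Our analysis of the random relation is modelled on the generic predicates of \cite{CP}.

Fix $k\geq1$, and put $r=2k$ and $\ell=2^r$. The \emph{tower} $W_t$ is the disjoint union of the \emph{levels} $\ZZ/2^j\ZZ$ for $0\leq j\leq t$. It carries the permutation $s(x)=x+1$ of each level, the map $d(x)=2x$ from each level $j<t$ to level $j+1$, and a predicate $O$ for the zeros of the levels.

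For $n=2^m$ and $n'=2^{n-1}$, let $G_n$ be the disjoint union of three towers $W_m$, $W_{n-1}$ and $W_{n'-1}$. Let $Q=\{0,\dots,n-1\}$ and $Q'=\{0,\dots,n'-1\}$ be the top levels of the first two. Add a map $e$ which sends $x\in Q$ to the zero of level $x$ of the second tower, and $x\in Q'$ to the zero of level $x$ of the third.

Let $M_n$ be the disjoint union of the field $F=\FF_{\ell^n}$ and a set $P$ made of $\ell^n$ disjoint copies of $G_n$. We regard it as a structure in a finite relational language $\LL_0$, with symbols for $F,P,O,Q,Q'$ and for the graphs of $+,\cdot,s,d,e$. For large $n$ we have $\log|M_n|\leq2^n$. Put $\sigma(y)=y^\ell$, and define a permutation $\tau$ of $F\times P$ by
\[
\tau(y,p)=\begin{cases}(\sigma y,sp)&\text{if }p\in Q,\\(y,p)&\text{otherwise.}\end{cases}
\]
Then $\tau^n$ is the identity. Put $L=\lceil\ell^n/n^2\rceil$. Call $V\subseteq(F\times P)^t$ \emph{spread} if it contains $L$ tuples whose $tL$ entries lie in distinct cycles of $\tau$.

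Let $R\subseteq F\times P$ be the union of a random set of $\tau$-cycles, each taken independently with probability $1/2$. The \emph{pattern} of a tuple of pairs records which of its entries lie in $R$. If $V$ is spread and $n$ is large, the probability that a given pattern occurs fewer than $L/n$ times in $V$ is at most $\exp(-c_tL)$ for some $c_t>0$, by Chernoff's bound. A fixed formula has $\exp(O(2^n))$ instances, and $2^n=o(L)$. By a diagonal argument we can choose the relations $R$ so that, for each $\LL_0$-formula and all large $n$, every pattern occurs at least $L/n$ times in every spread instance.

Let $M$ be a non-principal ultraproduct of the structures $(M_n,R)$, in the language $\LL=\LL_0\cup\{R\}$. Now $n$ is nonstandard, and
\begin{equation}\label{eq-pattern}
\text{every pattern occurs at least $L/n$ times in every spread $\LL_0$-definable set.}
\end{equation}
For the permutations $s,\sigma,\tau$ we keep the word \emph{cycle} for the internal cycles, and use \emph{orbit} for the orbits under standard powers.

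The $\LL_0$-reduct of $M$ is the disjoint union of a pseudofinite field and a structure of bounded degree. It is well known that both have $SU$-rank one, so the reduct does too. Write $\acl_0$ for its algebraic closure. On $F$ this is the relative field-theoretic algebraic closure. Call the connected components of the graph on $P$ given by $s,d,e$ its \emph{pieces}. Exchanging a piece with the corresponding piece in another copy of $G_n$ is an $\LL_0$-automorphism. So $\acl_0(A)\cap P$ is the union of the pieces which meet $A$. By a \emph{closed} set we mean a countable $\acl_0$-closed subset of $M$.

\begin{lemma}\label{lem-piece}
Two elements of $Q$ in the same piece lie in the same $s$-orbit.
\end{lemma}
\begin{proof}
Define $\rho:G_n\to\ZZ/n\ZZ$ by $\rho(x)=2^{m-j}x$ on level $j$ of the first tower, $\rho(x)=j$ on level $j$ of the second, and $\rho(x)=n-1$ on the third. It is the identity on $Q$. A path of finite length $t$ from $Q$ visits only levels $j\geq m-t$ of the first tower. Hence each of its steps changes $\rho$ by at most $2^t$.
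\end{proof}

Let $A$ be closed, $a\notin A$ and $B=\acl_0(Aa)$. We call the elements of $(F\times P)\cap(B^2\setminus A^2)$ \emph{new pairs}.

\begin{lemma}\label{lem-spread}
If $u_1,\dots,u_t$ are new pairs in distinct $\tau$-orbits and $t\geq1$, then every $\LL_0(A)$-definable $V\subseteq(F\times P)^t$ which contains $\bar u$ is spread.
\end{lemma}
\begin{proof}
Write $u_i=(y_i,p_i)$. Suppose first that $a\in P$, so that all $p_i$ lie in the piece of $a$. The $u_i$ lie in distinct cycles. Indeed, suppose $u_{i'}=\tau^ju_i$, with $j$ possibly nonstandard. If $p_i\notin Q$, then $u_{i'}=u_i$. Otherwise Lemma \ref{lem-piece} shows that $j$ is congruent modulo $n$ to a standard integer. In both cases $i=i'$. Now move the piece of $a$ to each copy of $G_n$ which contains no parameter of $V$. This gives $\ell^n-O(1)\geq L$ tuples in $V$, with all entries in distinct cycles.

Suppose now that $a\in F$. Then $p_i\in A$, and the $y_i$ are transcendental and interalgebraic over the field $A\cap F$. Choose representatives $c_1,\dots,c_v$ of their $\sigma$-orbits, and write $y_i=\sigma^{k_i}c_{j(i)}$ with $k_i\in\ZZ$. For $\bar x\in F^v$ put $g(\bar x)=(\sigma^{k_i}x_{j(i)},p_i)_{i\leq t}$. For $j\neq j'$ let $f_{jj'}(X,Y)$ be an irreducible polynomial over $A\cap F$ which vanishes at $(c_j,c_{j'})$.

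Choose an $\LL_0(A)$-definable set $U\subseteq F^v$ containing $\bar c$ such that $g(U)\subseteq V$, all $f_{jj'}(x_j,x_{j'})$ vanish on $U$, and each coordinate projection is boundedly finite-to-one on $U$. The set $U$ is infinite and definable in the field $F$. By the theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM}, $|U|\geq\mu\ell^n$ for some real $\mu>0$.

As $n$ is a power of $2$, the elements whose $\sigma$-cycle is shorter than $n$ lie in $\FF_{\ell^{n/2}}$. Discard the $O(\ell^{n/2})$ tuples of $U$ with such a coordinate. If two coordinates of a tuple lie in the same $\sigma$-cycle, then $x_{j'}=x_j^{\ell^b}$ for some $j\neq j'$ and $0\leq b\leq n/2$. The polynomial $f_{jj'}(X,X^{\ell^b})$ has degree $O(\ell^{n/2})$, and it is non-zero. For otherwise $Y-X^{\ell^b}$ divides $f_{jj'}$; then $b$ is standard, and irreducibility gives $c_{j'}=\sigma^bc_j$. So there are $O(n\ell^{n/2})$ such tuples, and we discard them too.

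At least $\mu\ell^n/2$ tuples remain, and each shares a $\sigma$-cycle with $O(n)$ others. We can therefore choose greedily $L$ of them whose coordinates all lie in distinct $\sigma$-cycles of length $n$. Their images under $g$ witness that $V$ is spread. Indeed, if two entries lie in the same $\tau$-cycle, they must be the $i$-th and $i'$-th entries of the same $g(\bar x)$, with $j(i)=j(i')$. If $p_i\notin Q$, the two entries are equal, so $k_i=k_{i'}$ and $u_i=u_{i'}$. If $p_i\in Q$, the exponent of $\tau$ which relates them is congruent to $k_{i'}-k_i$ modulo $n$, so $u_{i'}=\tau^{k_{i'}-k_i}u_i$. In both cases $i=i'$.
\end{proof}

\begin{lemma}\label{lem-generic}
\begin{enumerate}
\item Let $A$ be closed and $B=\acl_0(Aa)$. Let $R'\subseteq(F\times P)\cap B^2$ be $\tau$-invariant and agree with $R$ on $A^2$. Then some $\LL_0$-elementary map $f:B\to M$ over $A$ takes $R'$ to $R\cap f(B)^2$.
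\item An $\LL_0$-elementary bijection between closed sets which is an isomorphism for $R$ is $\LL$-elementary.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Such a map commutes with $\tau$, so it suffices to prescribe $R$ on one new pair from each $\tau$-orbit. By Lemma \ref{lem-spread} and \eqref{eq-pattern}, finitely many of these prescriptions are consistent with any formula in the $\LL_0$-type of $B$ over $A$. Apply saturation.

(2) These maps form a back-and-forth system. To extend one from $A$ to $\acl_0(Aa)$, take any $\LL_0$-elementary extension, transport $R$ along it, and compose with a map given by (1).
\end{proof}

\begin{lemma}\label{lem-rank}
$Th(M)$ has $SU$-rank one, and every infinite definable $X\subseteq M$ has size at least $(\log|M|)^k$.
\end{lemma}
\begin{proof}
Let $X$ be infinite and definable over a closed set $A$ which meets $P$. Take $a\in X\setminus A$, and enumerate $A$ and $B=\acl_0(Aa)$. For the first assertion it suffices to show that $\tp(a/A)$ does not divide over $\emptyset$, since then only algebraic formulas in one variable can fork.

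Let $(A_i)_{i<\omega}$ be an $\LL$-indiscernible sequence with $A_0=A$, and put $A^*=\acl_0(\bigcup_iA_i)$. In the reduct, an independent tuple of realisations of the type of $a$ over $A$ has a type which does not divide over $\emptyset$. So there are infinitely many $a'$ with $a'A_i\equiv_{\LL_0}aA$ for all $i$, and by saturation there is one outside $A^*$. Choose $B_i$ with $a'A_iB_i\equiv_{\LL_0}aAB$. By Ramsey's theorem and saturation, after changing $a'$ and the $B_i$, we may also assume that $(A_iB_i)_{i<\omega}$ is $\LL_0$-indiscernible.

Transport $R\cap B^2$ to a relation $R_i$ on $B_i$. By exchange, $B_i\cap A^*=A_i$, and on $A_i$ the relation $R_i$ agrees with $R$. By indiscernibility, an element of $B_i\cap B_j$ with $i\neq j$ has the same position in both enumerations. So $R_i$ and $R_j$ agree on $B_i\cap B_j$. Hence $R'=(R\cap(A^*)^2)\cup\bigcup_iR_i$ is a $\tau$-invariant relation on $\acl_0(A^*a')$ which induces $R$ on $A^*$ and $R_i$ on $B_i$. Let $f$ be given by Lemma \ref{lem-generic}(1). By Lemma \ref{lem-generic}(2), $f(a')A_i\equiv_\LL aA$ for all $i$, as required.

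For the second assertion we use Lemma \ref{lem-generic}(2) and saturation again. They give a non-empty tuple $\bar u$ of new pairs in distinct $\tau$-orbits, and an $\LL_0(A)$-formula $\chi(x,\bar w)$ true of $(a,\bar u)$, such that $x\in X$ whenever $\chi(x,\bar w)$ holds for some $\bar w$ with the same pattern as $\bar u$. We may assume that $\chi$ has boundedly many solutions for each $x$. The set defined by $\exists x\,\chi$ is spread by Lemma \ref{lem-spread}. So \eqref{eq-pattern} gives a real $c>0$ with
\[
|X|\geq cL/n\geq\ell^{n/2}=2^{kn}\geq(\log|M|)^k.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-counter}
For every $k$ there is an infinite ultraproduct $M$ of finite structures in a finite language such that $T=Th(M)$ is supersimple of $SU$-rank one, every infinite definable subset of $M$ has size at least $(\log|M|)^k$, and $T_H$ is not pseudofinite.
\end{theorem}
\begin{proof}
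Take $M$ as above. The theory $T_H$ contains the following statements.
\begin{enumerate}
\item[(a)] $s$ is a permutation of $P$ preserving $Q\neq\emptyset$ and $Q'$. The map $d$ is a partial injection on $P$ with $s$-invariant domain, and $d(sx)=s^2d(x)$.
\item[(b)] If $sx=x$, then $x$ is not in the image of $d$. Otherwise exactly one of $x$ and $sx$ is. Also, $x\in O$ if and only if $sx=x$ or $x\in d(O)$.
\item[(c)] $e$ maps $Q\cup Q'$ into $P$. If $x\in Q\cup Q'$ and $sx\notin O$, then $d(e(x))$ is defined and equals $e(sx)$. If $x\in Q$ and $sx\in O$, then $e(x)\in Q'$.
\item[(d)] $F$ is a field, and $R(y,p)\leftrightarrow R(y^\ell,sp)$ for $y\in F$ and $p\in Q$.
\item[(e)] For distinct $y,y'\in F$ there is $p\in Q$ with $R(y,p)\wedge\neg R(y',p)$.
\item[(f)] For distinct $p,p'\in P$ there is $y\in H\cap F$ with $R(y,p)\wedge\neg R(y,p')$.
\item[(g)] Distinct $(r+1)$-element subsets of $H\cap F$ have distinct sums.
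\end{enumerate}
Items (a)--(d) hold by construction, and (g) by independence. For (e), take $p\in Q$ outside $\acl_0(yy')$. The new pairs $(y,p)$ and $(y',p)$ lie in distinct $\tau$-orbits, so Lemma \ref{lem-generic}(1) applies. The same argument, with $y\in F$ outside an arbitrary closed set containing $p$ and $p'$, shows that $R(x,p)\wedge\neg R(x,p')$ has infinitely many solutions. Density then gives (f).

Consider any finite structure which satisfies (a)--(g). By (a) and (b), $d$ maps each $s$-cycle in its domain onto alternate points of a cycle twice as long, and every cycle of length greater than $1$ arises in this way. By induction, the length of each cycle is a power of $2$, and each cycle contains exactly one point of $O$.

Let $n$ be the greatest length of a cycle in $Q$. Then $s^n$ is the identity on $Q$. By (d), $R(y,p)\leftrightarrow R(y^{\ell^n},p)$ for all $p\in Q$. So (e) gives $y^{\ell^n}=y$ for all $y\in F$, and
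\[
|F|\leq\ell^n=2^{rn}.
\]

Let $x\in O$ lie on a cycle of length $n$ in $Q$. By (c), $e(s^{n-1}x)=d^{n-1}(e(x))$ belongs to $Q'$, and its cycle has length $n'\geq2^{n-1}$. Repeating the argument with this cycle gives a cycle of length at least $2^{n'-1}$. Put $h=|H\cap F|$. By (f),
\[
h\geq\log|P|\geq2^{n-1}-1.
\]
Together with (g), these inequalities give
\[
\binom h{r+1}\leq|F|\leq(2h+2)^r.
\]
This bounds $h$ in terms of $r$. But $T_H$ says that $H\cap F$ is infinite. Hence some sentence of $T_H$ has no finite model.
\end{proof}

\section{$H$-structures and multidimensional asymptotic classes}\label{sec-mac}

In this last section we strengthen the conclusion of Fact \ref{fact-zou}. We recall the definition from \cite{AMSW}, and the description of definable sets in $H$-structures.

\begin{definition}
A class $\mathcal D$ of finite structures is a \emph{multidimensional asymptotic class} if for each formula $\phi(\bar x,\bar y)$ there are finitely many parameter-free formulas $\chi_j(\bar y)$ partitioning the parameter tuples, and functions $g_j:\mathcal D\to\mathbb R^{\geq0}$, such that $|\phi(M^{|\bar x|},\bar b)|=(1+o(1))g_j(M)$ as $|M|\to\infty$, uniformly in $\bar b$ satisfying $\chi_j$.
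\end{definition}

It suffices to check this when $\bar x$ is a single variable \cite[Theorem 1(i)]{AMSW}.

\begin{fact}[\cite{BV}; see also {\cite[Section 1]{DoKi}}]\label{fact-sets}
Let $(M,H)$ be an $\aleph_1$-saturated $H$-structure. Every $\LL_H$-definable subset of $H^k$ is the trace of an $\LL$-definable set. Every $\LL_H$-definable subset of $M$ differs from an $\LL$-definable set by a subset of $\acl(\bar cH)$, for some finite $\bar c$.
\end{fact}

\begin{theorem}
Let $\mathcal C$ be a one-dimensional asymptotic class in a countable language. One can choose $H(M)\subseteq M$ for $M\in\mathcal C$ so that the structures $(M,H(M))$ form a multidimensional asymptotic class, all of whose infinite ultraproducts are $H$-structures.
\end{theorem}
\begin{proof}
For $M\in\mathcal C$ choose $h=\lceil(\log|M|)^2\rceil$ points independently and uniformly. Fix $\varphi(x,\bar y)$ and $\eps>0$. By Hoeffding's inequality, the probability that the proportion of these points in some $\varphi(M,\bar b)$ differs from $|\varphi(M,\bar b)|/|M|$ by more than $\eps$ is at most $2|M|^{|\bar y|}\exp(-2\eps^2h)$, which tends to $0$. So does the probability that a fixed formula $\xi(x,\bar z)\wedge\exists^{\leq C}x\,\xi(x,\bar z)$ holds of points with distinct indices. By a diagonal argument we can choose the sets $H(M)$ so that, in every infinite ultraproduct $(M,H)$, the set $H$ is independent of size $h$, and $|X\cap H|/h-|X|/|M|$ is infinitesimal for all $\LL$-definable $X\subseteq M$.

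Work in such an ultraproduct. Its $\LL$-theory has $SU$-rank one by \cite[Lemma 4.1]{MS}, and $H$ is dense. Call a set \emph{$k$-small} if it is contained in $\bigcup_{\bar a\in H^k}\xi(M,\bar a,\bar c)$ for some $\bar c$ and some algebraic $\LL$-formula $\xi$. Such a set has size $O(h^k)=o(|M|)$, so it contains no infinite $\LL$-definable set. By saturation, $(M,H)$ is an $H$-structure.

For $\LL$-definable $V\subseteq M^k$ let $\mu(V)$ be the standard part of $|V|/|M|^k$. Induction on $k$, partitioning according to the measure of the fibres, gives three properties. First, $|V\cap H^k|=(\mu(V)+o(1))h^k$. Second, $\mu(V)>0$ exactly when $\dim V=k$. Third, $\mu$ takes finitely many values in a definable family, each recognised by a parameter-free formula which does not depend on the ultraproduct.

Fix an $\LL_H$-formula $\phi(x,\bar y)$. Call a parameter-free $\LL_H$-formula $\chi(\bar y)$ \emph{decisive} if there is a function $g$ of the form $c|M|$ or $ch^k$, with $c\geq0$ real, such that $|\phi(M,\bar b)|=(1+o(1))g$ for every $\bar b$ satisfying $\chi$ in every infinite ultraproduct.

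\begin{claim}
Every $\bar b$ in every infinite ultraproduct satisfies a decisive formula.
\end{claim}
\begin{proof}
Put $X=\phi(M,\bar b)$. By Fact \ref{fact-sets} and saturation, $X\mathbin{\triangle}X'$ is $k$-small for some $k$ and some $\LL$-definable $X'$. If $X'$ is infinite, then $|X|=(\mu(X')+o(1))|M|$ with $\mu(X')>0$. Otherwise $X$ is $k$-small for some least $k$, witnessed by $\xi(x,\bar z,\bar c)$. If $k=0$, then $X$ is finite.

Suppose $k\geq1$. Let $S$ be the set of $(x,\bar a)\in X\times H^k$ such that $\xi(x,\bar a,\bar c)$ holds, the entries of $\bar a$ are distinct, and for each $j$ the formula $\xi$ has finitely many solutions in $z_j$ when the other variables are fixed at these values. By exchange and saturation, the points of $X$ outside the projection of $S$ form a $(k-1)$-small set.

Each fibre $S_x$ is finite. Indeed, choose a finite $H_0\subseteq H$ over which $x\bar c$ is independent from $H$; then $S_x\subseteq H_0^k$. By saturation the fibres are bounded. Therefore the function
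\[
f(\bar a)=\sum_{x:\,(x,\bar a)\in S}\frac1{|S_x|}
\]
on $H^k$ is $\LL_H$-definable and takes finitely many values. By Fact \ref{fact-sets}, it takes each non-zero value $r_j$ on a set $V_j\cap H^k$, with $V_j$ an $\LL$-definable set. Summing $f$ over $H^k$ counts the projection of $S$, so
\[
|X|=\Bigl(\sum_jr_j\mu(V_j)+o(1)\Bigr)h^k.
\]
The coefficient is positive. Otherwise all $V_j$ would have dimension less than $k$, and $X$ would be $(k-1)$-small.

In each case the estimate follows from finitely many first-order statements about $\bar b$ and the auxiliary parameters: the inclusions witnessing smallness, the bounds on finite sets, the description of $f$, and the values of $\mu$. Quantifying existentially over the auxiliary parameters gives a decisive formula.
\end{proof}

Finitely many decisive formulas cover all parameter tuples in all sufficiently large members of the class, since otherwise an ultraproduct would contradict the claim. By \L o\'s's theorem, their estimates hold uniformly as $|M|\to\infty$. Making them disjoint and adding the complement of their union, which is non-empty only in structures of bounded size, gives the required partition.
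\end{proof}

\end{document}
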